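# The exclusion–voter interface: transience, the ergodicity threshold and the passage-time exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mixture of the one-dimensional voter model and the asymmetric exclusion process introduced by Belitsky, Ferrari, Menshikov and Popov. Let β be the voter rate and a the asymmetry of the exclusion. We prove that the interface is transient when a/β is large. This answers their question and disproves the recurrence conjecture of MacPhee, Menshikov, Volkov and Wade. We also prove that the interface chain is positive recurrent exactly when β > a. For |a| < β, the passage time to the Heaviside configuration has tail exponent π/(2 arccos((β−a)/(2β))).

## 1. Introduction

Fix 0 < β ≤ 1 and 0 ≤ p ≤ 1, and put

$$r_+=(1-\beta)(1-p),\qquad r_-=(1-\beta)p,\qquad a=r_+-r_-,\qquad c=a/\beta .$$

Let Ω be the set of η ∈ {0,1}^ℤ that equal 1 far to the left and 0 far to the right. A *kink* is a pair of unequal neighbours, and K(η) is the number of kinks. In the *exclusion–voter process* (η_t):

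- 10 becomes 01 at rate r₊, and 01 becomes 10 at rate r₋;
- each kink becomes 00 at rate β/2 and 11 at rate β/2.

Equivalently, each kink attempts a move at rate 1. Let (ξ_n) be the chain observed at these attempts, modulo translations. The *Heaviside configurations* are H_y = 1_{(−∞,y]}. Let τ be the first n ≥ 1 at which ξ_n is Heaviside, and let τ_c be the corresponding continuous time. We call ξ positive recurrent if Eτ < ∞ from every state.

### Previous results

For the voter model (β = 1), interface tightness goes back to Cox and Durrett [CD]. Belitsky, Ferrari, Menshikov and Popov [BFMP] showed that the critical moment of τ is 3/2. Kurkova and Raschel [KR] found the exact n^{−3/2} tail starting from three kinks.

For the mixture, [BFMP] proved positive recurrence when p ≥ 1/2 or r₊ < 1/3. They asked whether the process can be transient for any β > 0. They conjectured that, for p < 1/2 and small β, it is at least not positive recurrent.

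MacPhee, Menshikov, Volkov and Wade [MMVW] proved recurrence for β ≥ 4/7. They also showed that Eτ^{1+ε} = ∞ for β ≤ a, and that Eτ^{2+ε} = ∞ for p ≤ 1/2. They list three conjectures on the mixture:

1. the conjecture of [BFMP] just stated;
2. Eτ^{3/2+ε} = ∞ whenever p ≤ 1/2;
3. the process is recurrent for every β > 0.

Sturm and Swart [SS] and Balázs and Nagy [BN] gave sufficient conditions for ergodicity in more general models, and [BN] asks whether and how ergodicity can fail. Nagy [N] proved survival in a different model, in which annihilation of kinks is slowed down. To my knowledge, the three conjectures have remained open.

### New results

**Theorem 1 (transience).** For every γ > 0 there is c₀(γ) < ∞ such that, if a/β ≥ c₀(γ), then for every η ∈ Ω,

$$P_\eta(\eta_t\text{ is Heaviside})=O(t^{-\gamma}).$$

In particular, there is an absolute constant b₀ > 0 such that the process modulo translations is transient whenever 0 < β ≤ b₀(1−2p).

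**Theorem 2 (threshold).** The chain ξ is positive recurrent if and only if β > a. For p < 1/2 this condition reads β > (1−2p)/(2−2p). If β ≤ a, then Eτ = ∞ from every state. If β > a, the mean number of kinks under the continuous-time invariant law is 1/(β−a).

**Theorem 3 (exponent).** If |a| < β, then from every non-Heaviside state

$$P(\tau>n)=n^{-\alpha+o(1)},\qquad \alpha=\frac{\pi}{2\arccos\frac{\beta-a}{2\beta}} .$$

Theorem 1 disproves Conjecture 3. Theorem 2 proves Conjecture 1 with the sharp threshold. The exponent α decreases from 3/2 to 1 as a increases from 0 to β, so Theorems 2 and 3 prove Conjecture 2. The "if" half of Theorem 2 follows the method of [SS]. I do not decide between recurrence and transience when 1 ≤ a/β < c₀(2).

### Plan of the proof of Theorem 1

Let F(t) be the mean flux through the origin up to time t, starting from H₀. No initial state gives a larger mean flux (§2). Consequently, voter noise is small compared with F(t) in any window much shorter than cF(t).

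The danger is that the transported particles leave this window as a thin cloud, which the noise then destroys. We show in §3 that F grows almost linearly. In §4 we deduce that, at most scales, almost no mass leaves the window. Each such scale multiplies the return probability by an arbitrarily small constant (§5).

## 2. Flux inequalities

In §§2–5, C denotes an absolute constant. Terms o(·) refer to t → ∞ with all parameters fixed, uniformly in the initial state. We write 𝓛 for the generator and P_t for the semigroup.

Give each bond a rate-one clock. When it rings, replace the pair (u,v) by (u∧v, u∨v), (u∨v, u∧v), (u,u) or (v,v), with probabilities r₊, r₋, β/2, β/2. These maps are monotone, so this coupling preserves the order of configurations. The dynamics is also invariant under the symmetry η(z) ↦ 1−η(1−z). The extreme kinks move outwards by unit steps at rate at most 1, which justifies all uses of Dynkin's formula below.

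Let κ_y = 1{η(y) ≠ η(y+1)}. Let U_y count the ones in (y,∞), and let V_y count the zeros in (−∞,y]. Then

$$\mathcal LU_y=\mathcal LV_y=j_y:=\tfrac12\big(a\kappa_y+\eta(y)-\eta(y+1)\big).$$

For bounded g, put ∇g(y) = g(y+1)−g(y) and v_g(y) = (g(y)²+g(y+1)²)/2. The observable Σ g(z)(η(z)−H₀(z)) has drift Σ ∇g(y) j_y. Its martingale part W satisfies

$$0\le \frac{d\langle W\rangle}{dt}-\beta\sum_y v_g(y)\kappa_y\le\sum_y\nabla g(y)^2. \tag{1}$$

Define

$$\Psi_t(y,\eta)=E_\eta\int_0^t j_y\,ds,\qquad G_t(y)=E_{H_0}U_y(\eta_t)\quad(y\ge0),\qquad F(t)=G_t(0).$$

**Lemma 4.** Let x, ρ ≥ 0 be integers.

(a) Ψ_t(y,η) ≤ G_t(ρ) + #{ones in (y−ρ,y]}. The same holds with #{zeros in (y,y+ρ]}. In particular, Ψ_t ≤ F(t).

(b) G_t is nonincreasing and convex, and G_{t+s}(x+ρ) ≤ G_t(x) + G_s(ρ).

(c) For ρ ≥ 1,

$$\Psi_t(y,\eta)\ge F(t)-2G_t(\rho)-t/\rho-\#\{z\in(y-2\rho,y+2\rho]:\eta(z)\ne H_y(z)\}.$$

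*Proof.* We have

$$\Psi_t(y,\eta)=E_\eta U_y(\eta_t)-U_y(\eta)=E_\eta V_y(\eta_t)-V_y(\eta).$$

By monotonicity, these two formulas show that Ψ_t(y,·) is increasing in η(z) for z ≤ y and decreasing in η(z) for z > y. They also show that one flip changes it by at most 1.

For (a), fill (−∞,y−ρ], empty (y,∞), and then remove the ones in between. The result is H_{y−ρ}. The second bound follows by symmetry.

For (b), the difference G_t(y−1)−G_t(y) = P_{H₀}(η_t(y)=1) is nonincreasing in y, because H₀ ≤ H₁. By (a), E_ηU_{x+ρ}(η_s) ≤ U_x(η) + G_s(ρ). Apply this at time t.

For (c), take y = 0. By the one-flip bound we may assume that η = H₀ on (−2ρ,2ρ]. Obtain η′ by emptying (2ρ,∞). For y ≤ 2ρ, the difference

$$\Psi_t(y,\eta')-\Psi_t(y,\eta)=E[V_y(\eta'_t)-V_y(\eta_t)]$$

is nondecreasing in y. So its value at 0 is at most its average over [ρ,2ρ). On that interval Ψ_t(y,η′) ≤ G_t(ρ) by (a). If a ≥ 0, the average of j_y is at least −1/(2ρ). Hence Ψ_t(0,η) ≥ Ψ_t(0,η′) − G_t(ρ) − t/(2ρ). Filling (−∞,−2ρ] is treated symmetrically. ∎

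Part (c) is asserted and used only for a > 0, **which we assume until the end of §5**.

For summable w ≥ 0, define the increasing process

$$N_t(w)=\frac a2\int_0^t\sum_y w(y)\kappa_y\,ds .$$

Summation by parts and Lemma 4(a) give

$$\Big|N_t(w)-\int_0^t\sum_y w(y)j_y\,ds\Big|\le \tfrac t2\|\nabla w\|_1,\qquad E_\eta N_t(w)\le F(t)\|w\|_1+\tfrac t2\|\nabla w\|_1. \tag{2}$$

We also use the Kac–Khasminskii inequality. If Γ is continuous, adapted and increasing, Γ₀ = 0, and E[Γ_t−Γ_s | 𝓕_s] ≤ b for all s ≤ t, then

$$E\,\Gamma_t^n\le n!\,b^n . \tag{3}$$

## 3. The flux is almost linear

**Proposition 5.** For each ε > 0 there is c₁(ε) such that c ≥ c₁(ε) implies F(t) ≥ t^{1−ε} for all large t.

Let h: ℝ → ℝ be the linear interpolation of U_y+V_y. Then h′ = ±1 and |h″| = 2Σκ_yδ_y. Put

$$Q_T(g)=1-(g')^2+Tg''.$$

We construct smoothings h_k of h that satisfy, for every configuration and at every point,

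$$\mathcal Lh_k\ge\lambda_kQ_{T_k}(h_k). \tag{4}$$

At each step T_k grows by an arbitrarily large factor, while λ_k loses only an absolute factor.

**Step 1: linear smoothing.** Let χ_ℓ(x) = (2ℓ)^{−1}cosh^{−2}(x/ℓ). Then

$$|\chi_\ell'|\le2\chi_\ell/\ell,\qquad|\chi_\ell''|\le4\chi_\ell/\ell^2,\qquad\int e^{|x|/\ell}\chi_\ell\le4.$$

If Y and Y′ are independent with density χ_ℓ(x−·), a point y separates them with probability ℓχ_ℓ(x−y). Hence

$$E|\psi(Y)-\psi(Y')|\le\ell\,(\chi_\ell*|\psi'|)(x). \tag{5}$$

Since 𝓛h(y) = 2j_y at integers, 𝓛h is the convolution of (a|h″|+h″)/2 with the tent function (1−|x|)₊. Convolution with the tent changes χ_ℓ by a relative error of at most e^{2/ℓ}−1. So for ℓ ≥ 16/a,

$$\mathcal L(\chi_\ell*h)\ge\tfrac a4\,\chi_\ell*|h''|+\tfrac12(\chi_\ell*h)''. \tag{6}$$

Assume c ≥ 16 and set

$$h_0=\chi_{1/\beta}*h,\qquad\lambda_0=a\beta/4,\qquad T_0=2/(a\beta).$$

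By (5) with ψ = h′, we have 1−(h₀′)² ≤ β^{−1}χ_{1/β}∗|h″|. Thus (6) gives (4) for k = 0.

**Step 2: the recursion.** Let M ≥ 40, and let B be a large absolute constant fixed in Step 4. Given h_k, abbreviate T = T_k, ℓ = MT and χ = χ_{Bℓ}. Define

$$g(x)=-T\log\int\exp\Big(-\frac1T\Big[h_k(y)+\frac{(y-x)^2}{2\ell}\Big]\Big)dy,$$

$$h_{k+1}=\chi*\frac{g+h}2,\qquad T_{k+1}=8B\ell,\qquad\lambda_{k+1}=\frac{\lambda_k}{48(B+1)}.$$

All these functions are 1-Lipschitz, and λ_kT_k ≥ 1/2 for all k. Write ⟨·⟩_x for expectation under the probability density proportional to the integrand. Then

$$g''\le1/\ell,\qquad\langle Q_T(h_k)\rangle_x=Q_T(g)(x). \tag{7}$$

The first relation holds because g″ equals 1/ℓ minus a positive multiple of a variance. The second is the Cole–Hopf identity: Q_T(g)e^{−g/T} = (1−T²∂²)e^{−g/T}, and 1−T²∂² commutes with convolution.

The construction makes sense for any 1-Lipschitz input h. Call a map Φ *(L,D)-local* if, for any two inputs h, h* and any x,

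$$\Phi h(x)-\Phi h^*(x)=E(h-h^*)(Y)\quad\text{for some }Y\text{ with }Ee^{|Y-x|/L}\le D.$$

We claim that h ↦ h_k is (T_k,2)-local and that h ↦ g is (ℓ,30)-local. The claim for h₀ follows from T₀ ≥ 2/β.

For the induction, note that beyond distance 2ℓ from x the density defining ⟨·⟩_x decays at exponential rate at least 1/T. So ⟨e^{|y−x|/ℓ}⟩_x ≤ 2e² < 15. Differentiating along the segment between h_k and h_k* gives the claim for g. Then h_{k+1} is (Bℓ,120)-local, and hence (8Bℓ,2)-local by Jensen's inequality.

**Step 3: the noise.** Suppose that a move at bond z changes h by δ₀ and h_k by δ. Since e^{−u} ≤ 1−u+u² for |u| ≤ 1, the change in g(x) is

$$-T\log\langle e^{-\delta/T}\rangle_x\ge\langle\delta\rangle_x-T^{-1}\langle(\delta-d)^2\rangle_x\qquad\text{for any }|d|\le1.$$

For a voter move, |δ₀| ≤ 1, and δ₀ is constant on each side of [z−1,z+1]. With d = δ₀(x), locality gives ⟨(δ−d)²⟩_x ≤ Ce^{−|z−x|/ℓ}.

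For an exclusion move, δ₀ = ±2(1−|·−z|)₊. Here ‖δ‖_∞ ≤ β, because h always enters through a kernel bounded by β/2 and all later operations contract the sup norm. With d = 0, locality gives ⟨δ²⟩_x ≤ Cβe^{−|z−x|/ℓ}.

Summing over moves and using (4) and (7), we obtain

$$\mathcal Lg(x)\ge\lambda_kQ_T(g)(x)-\frac{C\beta}T\sum_z\kappa_ze^{-|z-x|/\ell}.$$

For B ≥ 4 we have χ∗e^{−|·|/ℓ} ≤ 4ℓχ. After convolution with χ, the error term is therefore at most CβM χ∗|h″|. If c ≥ CM, the first term in (6) absorbs it. With the notation

$$\sigma=\chi*g',\qquad\sigma_0=\chi*h',\qquad\mu=\chi*(1-(g')^2),\qquad q=1-\sigma_0^2,$$

we conclude that

$$2\mathcal Lh_{k+1}\ge\lambda_k(\mu+T\sigma')+\tfrac12\sigma_0'. \tag{8}$$

**Step 4: closing the induction.** Compare h with the inputs h*(y) = h(x) ± (y−x). Our maps commute with translations, reflections and addition of constants. So both inputs give g*(x) = h(x)+b, with the same constant b. Locality yields

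$$|g(x)-h(x)-b|\le30\int(1\mp h'(z))e^{-|z-x|/\ell}dz.$$

Hence χ∗|g−h−b| ≤ 120ℓ(1−|σ₀|) ≤ 120ℓq. The bounds on χ′ and χ″ now give

$$|\sigma-\sigma_0|+B\ell|\sigma'-\sigma_0'|\le Cq/B,\qquad B\ell|\sigma_0'|\le2q. \tag{9}$$

Next let ψ = (3g′−(g′)³)/2. Then |ψ−g′| ≤ (1−(g′)²)/2, and (7) gives ψ′ ≤ 3(1−(g′)²)/(2ℓ). With Y, Y′ of density χ(x−·), use (5) and |ψ′| = 2(ψ′)₊−ψ′ to get

$$\begin{aligned}1-\sigma^2&=\mu+\operatorname{Var}g'(Y)\le\mu+E|g'(Y)-g'(Y')|\\&\le2\mu+B\ell\,\chi*|\psi'|\\&\le(2+3B)\mu-B\ell(\chi*\psi)'\\&\le(3+3B)\mu-B\ell\sigma'.\end{aligned}$$

By (9), we have 1−σ² = q+O(q/B) and Q_{T_{k+1}}(h_{k+1}) = q+8Bℓσ′+O(q/B). Fix B so large that Bℓ|σ′| ≤ 3q and

$$Q_{T_{k+1}}(h_{k+1})+6q\le8(1-\sigma^2+B\ell\sigma')\le24(B+1)\mu.$$

Since λ_kT ≥ 1/2, the right side of (8) is at least λ_k(μ−5q/(BM)). As M ≥ 40, this proves (4) for k+1.

**Step 5: conclusion.** Comparison with constant inputs gives |h_k−b_k−h| ≤ T_k for some constant b_k. By (4), the function u(t,x) = E_{H₀}h_k(x;η_t)−b_k satisfies ∂_tu ≥ λ_kT_k∂_x²u. It has linear growth in x. Also u(0,x) ≥ |x|−T_k and u(t,0) ≤ 2F(t)+T_k. Comparison with the heat equation gives

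$$2F(t)+2T_k\ge\sqrt{\lambda_kT_kt}.$$

Thus F(t) ≥ T_k whenever t ≥ 16T_k/λ_k. It follows that

$$\liminf_{t\to\infty}\frac{\log F(t)}{\log t}\ge\frac{\log(8BM)}{\log(8BM)+\log(48(B+1))}.$$

Take M large. ∎

From now until the end of §5, assume c ≥ c₁(1/10). In particular, t = o(F(t)²).

## 4. At most scales, little mass travels far

Fix 0 < θ ≤ 1/100 and a power of two m₀. Call t *good* if

$$m_0F(t/m_0)\le2F(t)\qquad\text{and}\qquad G_t(\lfloor\theta cF(t)\rfloor)\le\theta F(t).$$

The next lemma rests on the following observation. If Lemma 4(b) is nearly an equality, the flux into and out of a moving strip is nearly deterministic. The mass in the strip is small and nonnegative, so the voter noise there must be small. That noise is proportional to the flux, so the flux is small too.

**Lemma 6.** There is δ = δ(θ) > 0 such that the following holds for each integer m ≥ δ^{−2} and all large t. Put F = F(t) and s = t/m, and let x be an integer with θcF/8 ≤ mx ≤ θcF/2. If

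$$mF(s)\le2F\qquad\text{and}\qquad mG_s(x)\le G_t(mx)+\delta F,$$

then G_t(⌊θcF⌋) ≤ θF.

*Proof.* Start from H₀. Take δ ≤ 1/4 and d = ⌊δmx⌋. Then mx+2d ≤ θcF, and d/c is within absolute constant factors of δθF. Convexity gives

$$G_t(mx)-G_t(mx+2d)\le2\delta F. \tag{10}$$

For i = 0,1, let u_k^i be the average of U_y(η_{ks}) over y ∈ kx+id+[0,d). Let Δ_k^i be the average over the same y of

$$\int_{(k-1)s}^{ks}j_y\,dr-\sum_{y-x<z\le y}\eta_{(k-1)s}(z).$$

Then u_k^i−u_{k−1}^i−Δ_k^i is a martingale increment. With S^i = Σ_{k=1}^m Δ_k^i, we have

$$u_m^0-u_m^1=S^0-S^1+W_t. \tag{11}$$

Here the increments of W during the k-th time interval are those of the martingale part of Σ_z g(z−kx)η(z), where g(z) = (1−|z−d|/d)₊.

By Lemma 4(a), E[Δ_k^i | 𝓕_{(k−1)s}] ≤ G_s(x). By (2) and (3), the conditional variance of Δ_k^i is at most C(F(s)+s/d)² ≤ CF²/m². Moreover,

$$ES^i=Eu_m^i\ge G_t(mx+2d)\ge mG_s(x)-3\delta F.$$

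Splitting S^i into its predictable and martingale parts gives

$$E|S^i-mG_s(x)|\le3\delta F+CF/\sqrt m\le C\delta F.$$

The left side of (11) is nonnegative, and its mean is at most 2δF by (10). Therefore E|W_t| ≤ CδF.

We now bound W_t from below. For 0 ≤ y < 2d, the mean flux through kx+y during the k-th interval is at least

$$G_{ks}(kx+y)-G_{(k-1)s}((k-1)x+y).$$

The sum over k telescopes to G_t(mx+y). Thus (1) and (2) give

$$EW_t^2\ge C^{-1}\delta\theta F\,G_t(mx+2d)-o(F^2).$$

They also give E[⟨W⟩_t−⟨W⟩_r | 𝓕_r] ≤ CδθF² for all r ≤ t. The jumps of W are at most 1, so (3) and Burkholder's inequality yield EW_t⁴ ≤ C(δθF²)².

Hölder's inequality EW² ≤ (E|W|)^{2/3}(EW⁴)^{1/3} now gives

$$G_t(mx+2d)\le\big(C(\delta/\theta)^{1/3}+o(1)\big)F.$$

Choose δ to be a small multiple of θ⁴. ∎

**Proposition 7.** If c is large enough in terms of θ and m₀, the set of k for which 2^k is not good has upper density at most 1/8.

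*Proof.* Fix m = 2^b ≥ max(m₀,δ^{−2}). The sequence φ_k = 2^{−k}F(2^k) is at most 1 and is nonincreasing by Lemma 4(b). Group the indices k according to the dyadic interval (φ/2,φ] that contains φ_k. If c ≥ c₁(ε), then for large J at most εJ+1 groups meet [0,J].

In each group, fix a power of two v ∈ [θcφ/8, θcφ/4]. Since F(2^k) → ∞, the number 2^kv is an integer for all but finitely many k overall. Within the group, ψ_k = 2^{−k}G_{2^k}(2^kv) is nonincreasing and lies in [0,φ].

Discard the first b indices of the group. Also discard those with ψ_{k−b}−ψ_k > δφ/2, of which there are at most 2b/δ. For each remaining large k, Lemma 6 applies with t = 2^k and x = 2^{k−b}v. Subadditivity also gives m₀F(t/m₀) ≤ mF(t/m) ≤ 2F(t). So t is good.

It remains to choose ε with ε(b+2b/δ) ≤ 1/8. ∎

## 5. Proof of Theorem 1

Let A ≥ 2 and assume Λ := √θ·c ≥ 1. Define

$$\varphi(u)=\min\{100u,\,1,\,(\Lambda/u)^{3/4}\},\qquad f_R(z)=\frac AR\,\varphi\Big(\frac{|z-1/2|}R\Big),$$

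$$X_R(\eta)=\sum_zf_R(z)|\eta(z)-H_0(z)|,\qquad Z_R=e^{-X_R}.$$

If R′ ≥ 2R, then f_{R′} ≤ 2^{−1/4}f_R. Hence

$$Z_R^{0.9}\le Z_{R'}\qquad(R'\ge2R). \tag{12}$$

**Lemma 8.** For each ζ > 0 there are n, A, m₀ and θ, depending only on ζ, with the following property. If c ≥ θ^{−1/2}, then for all large good t,

$$P_{nt}Z_{F(t)}\le\zeta\,Z_{F(t)}^{0.9}\qquad\text{on }\Omega.$$

*Proof.* Choose n with 0.95^n ≤ ζ/2, and put ε = 1/(10(n+1)). Choose A ≥ 2 with 2^{n+1}e^{−εA/100} ≤ ζ/2. Then choose a power of two m₀ ≥ 1000A², and put D = 2^{m₀}. We choose θ last.

Write R = F(t), ρ = ⌊θcR⌋, Z = Z_R and X(s) = X_R(η_s). Let g = f_R on z ≥ 1 and g = −f_R on z ≤ 0, and let w_± be the positive and negative parts of ∇g. Then:

- w₊ is supported on |y| ≤ R/100+1, and w₋ on |y| ≥ ΛR−1;
- ‖w_±‖₁ = 2A/R and ‖v_g‖₁ ≤ 7A²Λ/R;
- ‖∇w_±‖₁ and ‖∇v_g‖₁ are O(R^{−2}).

So (1) and (2) give, for s ≤ t,

$$X(t)-X(0)=N_t(w_+)-N_t(w_-)+W_t+o(1),\qquad E\langle W\rangle_s\le14A^2\sqrt\theta\,\frac{F(s)}R+o(1). \tag{13}$$

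The first error term is bounded deterministically.

*An exponential moment.* Put Γ = 4N(w₋)+16⟨W⟩. Since t is good,

$$\sup_\eta E_\eta\Gamma_{t/m_0}\le2(8A+224A^2)/m_0+o(1)\le1/2.$$

By (3) and the Markov property, Ee^{Γ_t} ≤ D. The jumps of W tend to zero, so exp(−4W−16⟨W⟩) is a supermartingale. The Cauchy–Schwarz inequality gives

$$Ee^{-2(X(t)-X(0))}\le D. \tag{14}$$

*The loss is small.* On the support of w₋, Lemma 4(a) and goodness give

$$\Psi_t(y,\eta)\le\theta R+\#\{z:|z-y|\le\rho,\ \eta(z)\ne H_0(z)\}.$$

For such y and z we have w₋(y) ≤ Cf_R(z)/(ΛR). Since ρ ≤ √θΛR, it follows that EN_t(w₋) ≤ 2Aθ+C√θX(0)+o(1). Together with (13), this gives

$$E|X(t)-X(0)-N_t(w_+)|\le CA\theta^{1/4}(1+X(0)).$$

Split according to whether this error exceeds θ^{1/8}, and use (14). We obtain

$$\frac{P_tZ}Z\le e^{\theta^{1/8}}Ee^{-N_t(w_+)}+\big(CDA\theta^{1/8}(1+X(0))\big)^{1/2}. \tag{15}$$

*The gain is large near H₀.* Suppose X(0) ≤ A/100. For y in the support of w₊, the number of discrepancies in Lemma 4(c) is at most 0.03R+O(1). Indeed, there are R/50+O(1) central sites, and f_R = A/R on the rest of the window.

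Thus Ψ_t(y,η) ≥ (0.95−o(1))R, and so EN_t(w₊) ≥ 1.8A. By (3), EN_t(w₊)² ≤ 9A². The Paley–Zygmund inequality gives P(N_t(w₊) ≥ 0.9A) ≥ 0.09. Hence Ee^{−N_t(w₊)} ≤ 0.93.

*Iteration.* Choose θ so small that the right side of (15) is at most 0.95 when X(0) ≤ A/100, and at most 2 when X(0) ≤ ε^{−1}log D. For larger X(0), (14) gives P_tZ ≤ Z^{1−ε}. Therefore, on all of Ω,

$$P_tZ\le2Z^{1-\varepsilon},\qquad P_tZ\le0.95Z+2e^{-\varepsilon A/100}Z^{1-2\varepsilon}.$$

By Jensen's inequality, the first bound implies P_tZ^u ≤ 2Z^{u−ε} for 0 < u ≤ 1. Iterating the second bound then gives

$$P_{nt}Z\le\big(0.95^n+2^{n+1}e^{-\varepsilon A/100}\big)Z^{1-(n+1)\varepsilon}\le\zeta Z^{0.9}.\qquad∎$$

**Proof of Theorem 1.** Apply Lemma 8 with ζ = 2^{−4(γ+1)}. Take c large enough for Lemma 8 and Proposition 7.

Let k_i be the first k with F(2^k) ≥ 4^i, for i ≥ 1. Subadditivity gives F(2^{k_i}) < 2·4^i. So the k_i are distinct, and F at least doubles from one time 2^{k_i} to the next. Since F(t) ≥ t^{0.9} eventually, at least 0.45J−1 of the k_i lie in [0,J] when J is large. By Proposition 7, at least J/4 of these give good times large enough for Lemma 8.

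We have 1_{\{H₀\}} ≤ Z_R for every R. Apply Lemma 8 and (12) at these good times in increasing order. The total time used is at most n2^{J+1}. By the Markov property,

$$\sup_{\eta\in\Omega}P_\eta(\eta_t=H_0)\le\zeta^{J/4}\qquad\text{for }t\ge n2^{J+1}.$$

By translation invariance, P_η(η_t=H_y) = O(t^{−γ−1}) uniformly in y. For fixed η, all kinks at time t lie in [−2t,2t] except with exponentially small probability. Summing over y gives the bound O(t^{−γ}).

For γ = 2, the expected total time spent in Heaviside states is finite, which is transience. We may take b₀ = 1/(c₀(2)+1). ∎

## 6. Proof of Theorem 2

For 0 < q ≤ 1, let

$$I_q(\eta)=\sum_{x<y}(1-\eta(x))\,\eta(y)\,q^{y-x-1}.$$

Then I = I₁ is the inversion count of [CD]. At the bond (x,x+1), put

$$u=\sum_{z<x}(1-\eta(z))q^{x-z-1},\qquad v=\sum_{z>x+1}\eta(z)q^{z-x-2}.$$

The terms of I_q that involve x or x+1 have the following sums.

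| pair | 10 | 01 | 11 | 00 |
|---|---|---|---|---|
| sum | u+v | 1+q(u+v) | (1+q)u | (1+q)v |

Let e = (1−q)(u+v) ∈ [0,2]. A kink 10 contributes r₊(1−e)−βe/2 to 𝓛I_q. A kink 01 contributes −r₋(1−e)−β(1−e/2). Hence |𝓛I_q| ≤ 2K, and 𝓛I_q → 𝓛I pointwise as q ↑ 1. There is one more kink 10 than 01, and r₊+r₋+β = 1. Therefore

$$\mathcal LI=\tfrac12\big(1-(\beta-a)K\big). \tag{16}$$

**Necessity.** The chain ξ has transition operator 1+𝓛/K. For q < 1, the increments of I_q(ξ_n) are bounded. If E_ητ < ∞, optional stopping gives

$$-I_q(\eta)=E_\eta\sum_{n<\tau}(\mathcal LI_q/K)(\xi_n).$$

Let q ↑ 1. Dominated convergence and (16) give

$$(\beta-a)\,E_\eta\tau=2I(\eta)+E_\eta\tau_c .$$

The right side is positive, so β > a. Taking η = H₀ shows that the stationary mean of K is Eτ/Eτ_c = 1/(β−a). (For equilibrium identities of this type in voter models, see [SSY].)

**Sufficiency.** Let β > a. The case r₊ = 0 is covered by [BFMP]. Otherwise ξ is irreducible [MMVW, Proposition 1]. Start from H₀. Since I ≥ 0, (16) shows that the time-averaged laws of the process give K mean at most 1/(β−a).

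Encode a state by the lengths of its finite blocks, and allow the length ∞, with ∞±1 = ∞. This gives the countable space ⊔_N (ℕ∪{∞})^{2N}, in which each piece is compact. The generator extends to this space and preserves continuous functions of compact support.

The time averages are tight. Any limit point μ satisfies μ(K) < ∞ and μ(𝓛Φ) = 0 for all such functions Φ. By bounded convergence, the same holds for indicators of points. So Kμ is a finite invariant measure for the extended discrete chain, and every state that it charges is recurrent.

The infinite blocks split the kinks into clusters, and the number of infinite blocks never increases. Voter moves can erase a cluster with an even number of kinks, which decreases that number. So in a recurrent state all clusters are odd.

The leftmost cluster is then an autonomous copy of our process. Its law under μ, weighted by its number of kinks, is a finite invariant measure for ξ. ∎

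## 7. Proof of Theorem 3

Assume |a| < β. Constants may now depend on β and p. The *width* of a configuration is the distance between its extreme kinks. The exponent arises because the two types of interface diffuse at different speeds.

**Lemma 9.** Start from H₀. Under diffusive scaling, the leftmost and rightmost kinks converge in law, locally uniformly, to the same Brownian motion, of variance v₊ = β/(β−a). The same holds from 1−H₀, with variance v₋ = β/(β+a).

*Proof.* Exchanging 0 and 1 replaces a by −a, so it suffices to consider H₀.

The martingale U₀−V₀ lies between the extreme kinks. Its jumps are at most 1, and its bracket is β∫₀^t K ds ∼ v₊t by Theorem 2. So the martingale invariance principle applies to it.

There are O(t) excursions from the Heaviside state up to time t. It therefore remains to show that an excursion from H₀ reaches distance 2R with probability o(R^{−2}).

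Put b = 12/β, and let

$$f(z)=\frac b{2R+b-z}-\frac b{R+b}\qquad(R\le z\le2R),$$

extended by constants on both sides. Then 0 ≤ f ≤ 1 and 0 ≤ ∇f ≤ βf²/3+4b/R². Let X = Σf(z)η(z). We have |j_y| ≤ κ_y, and 1−e^{−u} ≤ u−u²/3 for |u| ≤ 1. Hence

$$\mathcal L(1-e^{-X})\le e^{-X}\sum_y\kappa_y\big(\nabla f(y)-\beta f(y)^2/3\big)\le\frac{4b}{R^2}\sum_{y\ge R}\kappa_y .$$

For large R, we have X ≥ 1/2 when a kink reaches 2R. By optional stopping, this happens during the excursion with probability at most

$$CR^{-2}\,E\int_0^{\tau_c}\sum_{y\ge R}\kappa_y\,ds.$$

This is o(R^{−2}) by dominated convergence, since E∫₀^{τ_c}K ds = Eτ < ∞. The left side is symmetric. ∎

**Lemma 10.** Suppose all kinks of η ∈ {0,1}^ℤ lie in an interval of length R. Then the process reaches a state with at most one kink in time O(R²), and meanwhile its kinks stay within distance O(R). Both bounds hold in probability, uniformly in η.

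*Proof.* If K is odd, sandwich η between two one-kink configurations at distance R. The number of sites where the two bounding processes differ is a nonnegative martingale with jumps ±1. Until it hits zero, voter moves at the leftmost such site make it jump at rate at least β. So it hits zero in time O(R²).

After that, our process coincides with a single interface, which is positive recurrent by Theorem 2. Lemma 9 bounds the displacement.

If K is even, apply the same martingale argument to η and the constant configuration that agrees with it at infinity. Comparison with translates of H₀ and 1−H₀ bounds the displacement. ∎

Consider three independent Brownian motions with variances v₊, v₋, v₊. Their two gaps have correlation

$$-\frac{v_-}{v_++v_-}=-\frac{\beta-a}{2\beta}.$$

So a linear map turns the gaps, until a collision, into planar Brownian motion in a wedge of angle π/(2α). We use two classical wedge estimates (see [BS]):

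- From gaps at most w, the probability of no collision by time S is at most C(w²/S)^α.
- From gaps in [1,2], the probability of no collision by time L², with both final gaps in (1.2L,1.8L), is at least L^{−2α}/C for L ≥ 2.

**Lower bound.** Let 𝓑_n be the set of three-kink states with both gaps in [n,2n]. From such a state, the three interfaces evolve independently until they touch. The product of the three interface chains is positive recurrent. So, after any deterministic time, the wait until all three have one kink is tight.

Fix L. By Lemma 9, for large n and from any state in 𝓑_n, the process avoids Heaviside states for time at least L²n² and then enters 𝓑_{Ln} with probability at least L^{−2α}/C. Here C does not depend on L.

Voter moves lead from any non-Heaviside state to 𝓑_n without visiting a Heaviside state. Iterating, and then taking L large, gives P(τ_c > t) ≥ t^{−α−o(1)}. Steps occur at rate at least 1, so the same bound holds for τ.

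**Upper bound.** We first claim that for fixed k, w and S, uniformly over states with at most k kinks and width at most wn,

$$P(\tau_c>Sn^2)\le Ck^3(w^2/S)^\alpha+o(1)\qquad(n\to\infty). \tag{17}$$

Pass to a subsequence along which the kink positions divided by n converge. By Lemma 10, each group of kinks with a common limit reduces to at most one kink, within time o(n²) and distance o(n). By Lemma 9, the resulting interfaces converge to independent Brownian motions until two of them meet.

These Brownian motions almost surely collide one pair at a time. When two interfaces come within distance δn, Lemma 10 removes both within time O(δ²n²) and distance O(δn). Letting δ → 0, and repeating at each of the finitely many collisions, identifies the limit as annihilating Brownian motions with alternating variances v₊, v₋.

If only one motion remains at time S/2, then τ_c ≤ Sn² with probability tending to one. Otherwise some triple of types +, −, + has not collided. A union bound over triples proves (17).

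Now fix a small ε > 0 and a large L, and put w = L^ε. Start from any state of width at most n. By monotonicity and Lemma 9, for each fixed S ≥ 1,

$$P(\text{the width exceeds }w\sqrt S\,n\text{ by time }Sn^2)\le Ce^{-w^2/C}+o(1). \tag{18}$$

Stop ∫K ds at time n², or earlier if the width exceeds wn. Since I is at most the square of the width, (16) shows that (3) applies with b = Cw²n². So the stopped integral exceeds w³n² with probability at most 2e^{−w/C}.

Thus, outside an event of probability Ce^{−w/C}+o(1), the process reaches by time n² a state with K ≤ w³ and width at most wn. From that state apply (17) with S = L²/(2w²). Also apply (18) with S = L²/w². For large L and n ≥ n₀(L), we obtain

$$P(\text{the width exceeds }Ln\text{ before }\tau)\le L^{-2\alpha+C\varepsilon}.$$

The width grows by at most 2 per step, so this estimate can be iterated. It shows that, from any fixed state, the width exceeds R before τ with probability at most R^{−2α+o(1)}.

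Finally, start from width at most R. Lemma 10 gives τ_c = O(R²) in probability, and (16) shows that the expected number of steps in time O(R²) is O(R²). So P(τ ≤ CR²) ≥ 1/2 uniformly over such states. Taking R = n^{1/2−ε} and using the Markov property,

$$P(\tau>n)\le R^{-2\alpha+o(1)}+2^{-\lfloor n^{2\varepsilon}/C\rfloor}.$$

Let ε → 0. ∎
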